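\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{An energy identity for thin insulating layers with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a body $\Omega\subset\R^n$ coated with a layer of thickness $\eps h$ and conductivity $\eps$, which loses heat by convection with coefficient $\beta$. Della Pietra, Nitsch, Scala and Trombetti proved that, as $\eps\to0$, its energy $\Gamma$-converges to a Robin energy on $\Omega$ with coefficient $\beta/(1+\beta h)$. We give a short proof of their theorem under the same hypotheses. One application of the divergence theorem writes the energy of the layer as the limit boundary term plus a square, up to negligible errors. Dropping the square gives the $\Gamma$-liminf inequality, and making it small gives the $\Gamma$-limsup inequality. We also include short proofs of their results on the optimal distribution of the insulator and on the heat content.
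\end{abstract}

\section{Introduction}

A thin coating of a poor conductor acts on the body it covers like a boundary condition. Making this precise is known as the reinforcement problem. For a Dirichlet condition on the outer face of the coating, it was studied in \cite{bcf} by elliptic estimates and in \cite{ab} by $\Gamma$-convergence, while the best placement of the coating was investigated in \cite{bbn1,bbn2}. We refer to \cite{cnt} for a survey.

The case of convection was treated by Della Pietra, Nitsch, Scala and Trombetti \cite{dnst}. A body $\Omega$, with outer normal $\nu$ and heat source $f$, is covered by the layer
\begin{equation}\label{layer}
\Sigma_\eps=\{\sigma+t\nu(\sigma):\ \sigma\in\de\Omega,\ 0<t<\eps h(\sigma)\},
\end{equation}
and the temperature in $\Omega_\eps=\bar\Omega\cup\Sigma_\eps$ minimizes
\begin{equation}\label{Feps}
F_\eps(v)=\frac12\int_\Omega|\nabla v|^2dx+\frac\eps2\int_{\Sigma_\eps}|\nabla v|^2dx+\frac\beta2\int_{\de\Omega_\eps}v^2\,d\Hn-\int_\Omega fv\,dx.
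\end{equation}
Their main result \cite[Theorem 3.1]{dnst} identifies the $\Gamma$-limit of $F_\eps$ as\footnote{This is the functional announced in the introduction of \cite{dnst} and obtained in the proof there. In some displays of Sections 2 and 4 of the arXiv version, the factor $\beta$ in front of the boundary integral is missing.}
\begin{equation}\label{F}
F(v)=\frac12\int_\Omega|\nabla v|^2dx+\frac\beta2\int_{\de\Omega}\frac{v^2}{1+\beta h}\,d\Hn-\int_\Omega fv\,dx.
\end{equation}

The proof in \cite{dnst} follows \cite{ab}. The integrals over $\Sigma_\eps$ and $\de\Omega_\eps$ are rewritten in normal coordinates, and the two Jacobians are estimated. The lower bound then comes from the inequalities of H\"older and Young on each normal segment. The upper bound is a separate computation, in which one finds the limits of both integrals along a recovery sequence. The same scheme is used in \cite{acnt} for a body at constant temperature and in \cite{do} for the $p$-Laplacian. For an extension to piecewise flat Lipschitz boundaries, see \cite{akk}.

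Our purpose is to replace this scheme with one identity. It is suggested by the rule that thermal resistances in series add up. Between the environment and a point of the layer at distance $d$ from $\Omega$, the resistance is
\[
\rho_\eps=\frac1\beta+\frac{\eps h-d}{\eps},
\]
so at temperature $w$ one expects the heat flux $-\eps\nabla w$ to be close to $w\nu/\rho_\eps$. We expand the square of the difference of these two vectors and integrate by parts. Both inequalities of $\Gamma$-convergence can be read off the result, for arbitrary $H^1$ functions. We need no change of variables in the integrals, no restriction of Sobolev functions to segments, and no convergence of traces on the moving surfaces $\de\Omega_\eps$.

Completing a square by means of a vector field is a classical device, which underlies Picone's identity \cite{p} and the Bossel--Daners method for Robin eigenvalues (see \cite{bd}). Our recovery sequence is that of \cite{dnst}, in the form given in \cite{do}. What we add is the use of the identity to carry out the whole passage to the limit.

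In a second part we give short proofs of the other two theorems of \cite{dnst}. For the optimal distribution of a given amount of insulator, we avoid maximum principles and compactness in $h$. For the sharp bound on the heat content, we use the equation only through its energy identity. These proofs do not depend on the first part.

Section \ref{sec:2} contains the hypotheses and the geometry of the layer, and Section \ref{sec:3} the proof of the main theorem. The optimal distribution and the heat content are discussed in Sections \ref{sec:4} and \ref{sec:5}.

\section{Setting of the problem}\label{sec:2}

Throughout the paper $\Omega\subset\R^n$, $n\ge2$, is a bounded open set of class $C^{1,1}$, $\beta>0$, and $f\in L^2(\Omega)$ has arbitrary sign. In this section and the next, $h\colon\de\Omega\to(0,+\infty)$ is a fixed Lipschitz function, $\eps>0$ is small, and $C$ denotes constants depending only on $\Omega$, $h$ and $\beta$.

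Let $d$ be the signed distance from $\de\Omega$, negative in $\Omega$. We recall its standard properties (see \cite[Chapter 7]{dz}). There is $\delta>0$ such that $d$ has a Lipschitz gradient in $U=\{|d|<\delta\}$, the map $(\sigma,t)\mapsto x=\sigma+t\nu(\sigma)$ is a bijection from $\de\Omega\times(-\delta,\delta)$ onto $U$, and $d(x)=t$, $\nabla d(x)=\nu(\sigma)$. We extend $\nu$ and $h$ to $U$ by $\nu=\nabla d$ and $h(x)=h(x-d(x)\nu(x))$. The extensions are Lipschitz and constant along the normals, so that
\begin{equation}\label{geom}
|\nu|=1,\qquad |\dive\nu|\le C,\qquad \nu\cdot\nabla h=0\qquad\text{a.e. in }U,
\end{equation}
and $\Sigma_\eps=\{x\in U:0<d<\eps h\}$. These sets decrease to the empty set as $\eps\to0$. Hence the integral over $\Sigma_\eps$ of any fixed integrable function tends to zero.

The boundary of $\Sigma_\eps$ is the disjoint union of $\de\Omega$ and $\de\Omega_\eps=\{d=\eps h\}$. The latter is locally a Lipschitz graph, with $\nu$ pointing out of $\Omega_\eps$, because $d-\eps h$ is Lipschitz and has derivative $1$ along the continuous field $\nu$. Let $\nu_\eps$ be its outer unit normal, and let $L$ be the Lipschitz constant of $h$ in $U$. The restriction of $d$ to $\de\Omega_\eps$ equals $\eps h$, so it is $\eps L$-Lipschitz. Thus the component of $\nu=\nabla d$ tangent to $\de\Omega_\eps$ has length at most $\eps L$, that is,
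\begin{equation}\label{angle}
\theta_\eps:=\sqrt{1-\eps^2L^2}\le\nu\cdot\nu_\eps\le1\qquad\Hn\text{-a.e. on }\de\Omega_\eps.
\end{equation}

\section{$\Gamma$-convergence}\label{sec:3}

For $v\in L^2(\R^n)$ we put
\[
\bar F_\eps(v)=\begin{cases}F_\eps(v)&\text{if }v|_{\Omega_\eps}\in H^1(\Omega_\eps),\\+\infty&\text{otherwise,}\end{cases}
\qquad
\bar F(v)=\begin{cases}F(v)&\text{if }v|_\Omega\in H^1(\Omega),\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}[{\cite[Theorem 3.1]{dnst}}]\label{main}
Let $\Omega\subset\R^n$ be a bounded open set of class $C^{1,1}$, and let $h$ be positive and Lipschitz on $\de\Omega$. Then, as $\eps\to0$, the functionals $\bar F_\eps$ $\Gamma$-converge to $\bar F$ in $L^2(\R^n)$.
\end{theorem}

We have $F_\eps-F=\frac12(E_\eps-E)$ on $H^1(\Omega_\eps)$, where
\[
E_\eps(w)=\eps\int_{\Sigma_\eps}|\nabla w|^2dx+\beta\int_{\de\Omega_\eps}w^2\,d\Hn,
\qquad
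E(w)=\beta\int_{\de\Omega}\frac{w^2}{1+\beta h}\,d\Hn.
\]
We compare these two energies by means of $\rho_\eps=\frac1\beta+h-\frac d\eps$. This function equals $\frac1\beta+h$ on $\de\Omega$ and $\frac1\beta$ on $\de\Omega_\eps$, and it satisfies
\begin{equation}\label{rho}
\frac1\beta\le\rho_\eps\le C,\qquad\nabla\rho_\eps=\nabla h-\frac\nu\eps\qquad\text{a.e. in }\Sigma_\eps.
\end{equation}

\begin{lemma}\label{lem:id}
For every $w\in H^1(\Sigma_\eps)$,
\begin{multline}\label{identity}
\eps\int_{\Sigma_\eps}|\nabla w|^2dx+\beta\int_{\de\Omega_\eps}w^2\,\nu\cdot\nu_\eps\,d\Hn\\
=E(w)+\eps\int_{\Sigma_\eps}\Big|\nabla w+\frac{w\,\nu}{\eps\rho_\eps}\Big|^2dx+\int_{\Sigma_\eps}\frac{\dive\nu}{\rho_\eps}\,w^2dx.
\end{multline}
\end{lemma}

\begin{proof}
The field $w^2\nu/\rho_\eps$ is of class $W^{1,1}$ in the Lipschitz open set $\Sigma_\eps$. By \eqref{geom} and \eqref{rho} we have $\nu\cdot\nabla\rho_\eps=-1/\eps$, and therefore
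\begin{align*}
\eps|\nabla w|^2+\dive\Big(\frac{w^2\nu}{\rho_\eps}\Big)
&=\eps|\nabla w|^2+\frac{2w\,\nu\cdot\nabla w}{\rho_\eps}+\frac{w^2}{\eps\rho_\eps^2}+\frac{\dive\nu}{\rho_\eps}\,w^2\\
&=\eps\Big|\nabla w+\frac{w\,\nu}{\eps\rho_\eps}\Big|^2+\frac{\dive\nu}{\rho_\eps}\,w^2.
\end{align*}
We integrate over $\Sigma_\eps$ and apply the divergence theorem. The outward flux of the field is $\beta\int_{\de\Omega_\eps}w^2\,\nu\cdot\nu_\eps\,d\Hn$ through $\de\Omega_\eps$, and $-E(w)$ through $\de\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{angle}, the left-hand side of \eqref{identity} lies between $\theta_\eps E_\eps(w)$ and $E_\eps(w)$. By \eqref{geom} and \eqref{rho}, the last term of \eqref{identity} is at most $C\|w\|^2_{L^2(\Sigma_\eps)}$ in absolute value.

\medskip
\noindent\textit{Step 1: the $\Gamma$-liminf inequality.}
Let $v_\eps\to v$ in $L^2(\R^n)$. Dropping the square in \eqref{identity} gives
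\[
\bar F_\eps(v_\eps)\ge\bar F(v_\eps)-C\|v_\eps\|^2_{L^2(\Sigma_\eps)},
\]
which is trivially true also when $v_\eps\notin H^1(\Omega_\eps)$. Here
\[
\|v_\eps\|_{L^2(\Sigma_\eps)}\le\|v_\eps-v\|_{L^2(\R^n)}+\|v\|_{L^2(\Sigma_\eps)}\to0.
\]
Moreover $\bar F$ is lower semicontinuous in $L^2(\R^n)$. Indeed, an $L^2$-convergent sequence on which $\bar F$ is bounded above converges weakly in $H^1(\Omega)$, where $F$ is convex and continuous. Hence $\liminf_{\eps\to0}\bar F_\eps(v_\eps)\ge\bar F(v)$.

\medskip
\noindent\textit{Step 2: the $\Gamma$-limsup inequality.}
Let $v\in L^2(\R^n)$. We may assume that $v|_\Omega\in H^1(\Omega)$, since otherwise $\bar F(v)=+\infty$. Let $\tilde v\in H^1(\R^n)$ be an extension of $v|_\Omega$, and set
\[
g=\frac{\beta\tilde v}{1+\beta h}\in H^1(U),\qquad
v_\eps=\begin{cases}\rho_\eps g&\text{in }\Sigma_\eps,\\ v&\text{in }\R^n\setminus\Sigma_\eps.\end{cases}
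\]
The traces of $v_\eps$ from the two sides of $\de\Omega$ agree, so $v_\eps\in H^1(\Omega_\eps)$. Since $\rho_\eps\le C$, we have $v_\eps\to v$ in $L^2(\R^n)$. By \eqref{rho}, the terms of order $1/\eps$ in the square cancel:
\[
\nabla v_\eps+\frac{v_\eps\,\nu}{\eps\rho_\eps}=\rho_\eps\nabla g+g\nabla h\qquad\text{in }\Sigma_\eps.
\]
Thus \eqref{identity} gives
\[
\theta_\eps E_\eps(v_\eps)\le E(v)+C\int_{\Sigma_\eps}\big(|\nabla g|^2+g^2\big)\,dx.
\]
The last integral tends to $0$, because $g$ does not depend on $\eps$, and $\theta_\eps\to1$. As $v_\eps=v$ in $\Omega$, we conclude that $\limsup_{\eps\to0}\bar F_\eps(v_\eps)\le\bar F(v)$.
\end{proof}

\section{The optimal distribution}\label{sec:4}

We now write $F(v,h)$ for the functional \eqref{F}, and let $h$ vary in
\[
\mathcal H_m=\Big\{h\in L^1(\de\Omega):\ h\ge0,\ \int_{\de\Omega}h\,d\Hn=m\Big\},\qquad m>0.
\]

\begin{theorem}[{\cite[Theorem 4.1]{dnst}}]\label{thm:min}
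Assume that $\int_\Omega f\,dx\ne0$. Then $F$ attains its minimum on $H^1(\Omega)\times\mathcal H_m$. Every minimizing couple $(u,h)$ satisfies
\begin{equation}\label{hu}
h=\frac{(|u|-c_u)_+}{\beta c_u}\in L^2(\de\Omega),
\end{equation}
where $c_u$ is the unique positive number such that
\begin{equation}\label{cu}
c_u=\frac1{\Hn(\de\Omega\cap\{|u|\ge c_u\})+m\beta}\int_{\de\Omega\cap\{|u|\ge c_u\}}|u|\,d\Hn.
\end{equation}
Moreover $u$ is a weak solution of
\begin{equation}\label{pde}
-\Delta u=f\quad\text{in }\Omega,\qquad(1+\beta h)\frac{\de u}{\de\nu}+\beta u=0\quad\text{on }\de\Omega.
\end{equation}
If $\Omega$ is connected, there is only one minimizing couple.
\end{theorem}

\begin{rem}
The condition on $f$ is taken from \cite{do}. For $f\ge0$, as in \cite{dnst}, it excludes only $f\equiv0$. That case has to be excluded, since then $u=0$ and every $h$ is optimal.
\end{rem}

\subsection{Proof of Theorem \ref{thm:min}}

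As in \cite{dnst}, we first minimize in $h$ alone. We find the threshold in the same way, and then use it as a Lagrange multiplier.

\begin{lemma}\label{lem:h}
Let $u\in L^2(\de\Omega)$, $u\not\equiv0$. Then \eqref{cu} has a unique positive solution, and the function $h_u$ given by \eqref{hu} is the unique minimizer of $\int_{\de\Omega}\frac{u^2}{1+\beta h}\,d\Hn$ in $\mathcal H_m$.
\end{lemma}

\begin{proof}
Equation \eqref{cu} for $c=c_u$ reads $\int_{\de\Omega}(|u|-c)_+\,d\Hn=m\beta c$. The left-hand side is continuous and nonincreasing in $c$, and positive at $c=0$. Hence there is exactly one positive root, and $h_u\in\mathcal H_m$. For fixed $\sigma\in\de\Omega$, the function
\[
s\in[0,+\infty)\mapsto\frac{u(\sigma)^2}{1+\beta s}+\beta c_u^2\,s
\]
has negative derivative for $s<h_u(\sigma)$ and positive derivative for $s>h_u(\sigma)$. So $h_u(\sigma)$ is its only minimum point. It remains to integrate over $\de\Omega$, noting that the second term contributes $\beta c_u^2m$ for every $h\in\mathcal H_m$.
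\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
For $h\in\mathcal H_m$, the Cauchy--Schwarz inequality gives
\[
\|v\|_{L^1(\de\Omega)}^2\le\big(\Per(\Omega)+\beta m\big)\int_{\de\Omega}\frac{v^2}{1+\beta h}\,d\Hn.
\]
Since $\|\nabla v\|_{L^2(\Omega)}+\|v\|_{L^1(\de\Omega)}$ is an equivalent norm on $H^1(\Omega)$, the functional $F(\cdot,h)$ is coercive, uniformly in $h$. So there is a minimizing sequence $(u_k,h_k)$ with $u_k\rightharpoonup u$ in $H^1(\Omega)$ and, by compactness of the trace, $u_k^2\to u^2$ in $L^1(\de\Omega)$. Take $h=h_u$ if the trace of $u$ is not zero, and any $h\in\mathcal H_m$ otherwise. Then
\[
F(u,h)\le F(u,h_k)\le F(u_k,h_k)+o(1).
\]
The first inequality holds by the choice of $h$. The second follows from $0<(1+\beta h_k)^{-1}\le1$ and the weak lower semicontinuity of the Dirichlet integral. Thus $(u,h)$ is a minimizer.

Now let $(u,h)$ be any minimizer. Varying $u$, we find the weak form of \eqref{pde}:
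\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\varphi\,dx+\beta\int_{\de\Omega}\frac{u\varphi}{1+\beta h}\,d\Hn=\int_\Omega f\varphi\,dx\qquad\forall\varphi\in H^1(\Omega).
\end{equation}
The choice $\varphi=1$ shows that the trace of $u$ is not zero, so $h=h_u$ by Lemma \ref{lem:h}. The choice $\varphi=u$ shows that $\int_\Omega fu\,dx=-2\min F$.

Finally, let $(u_1,h_1)$ and $(u_2,h_2)$ be minimizers. Since $(y,z)\mapsto y^2/z$ is convex for $z>0$,
\[
F\Big(\frac{u_1+u_2}2,\frac{h_1+h_2}2\Big)\le\min F-\frac18\int_\Omega|\nabla(u_1-u_2)|^2dx.
\]
If $\Omega$ is connected, it follows that $u_1-u_2$ is constant. The constant is zero because $\int_\Omega f(u_1-u_2)\,dx=0$, and then $h_1=h_2$ by \eqref{hu}.
\end{proof}

\section{The bound on the heat content}\label{sec:5}

In this section $f\equiv1$. We write $\omega_n$ for the volume of the unit ball and define $R$ by $|\Omega|=\omega_nR^n$. The estimate will follow from an inequality valid for all $H^1$ functions. Saint-Venant type inequalities with boundary terms are obtained in a similar way in \cite{agnt}, where a rearrangement of the gradient plays the role of Claim 1 below. The direct argument on level sets that we use is in the spirit of Makai's proof of the classical Saint-Venant inequality \cite{m}.

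\begin{theorem}[{\cite[Theorem 5.1]{dnst}}]\label{thm:heat}
Let $h\in\mathcal H_m$, and let $u$ minimize $F(\cdot,h)$. Then
\begin{equation}\label{heat}
\int_\Omega u\,dx\le\frac{|\Omega|^{2/n}}{n^2\omega_n^{2/n}}\Big(\frac{n|\Omega|}{n+2}+\frac{\Per(\Omega)}\beta+m\Big).
\end{equation}
In particular this holds for the couples of Theorem \ref{thm:min}. Equality holds for a ball with constant $h$.
\end{theorem}

\begin{proof}
\emph{Claim 1.} For every $w\in H^1(\Omega)$,
\[
\frac nR\int_\Omega|w|\,dx\le\Big(\frac{n|\Omega|}{n+2}\Big)^{1/2}\|\nabla w\|_{L^2(\Omega)}+\int_{\de\Omega}|w|\,d\Hn.
\]
By density we may take $w$ to be a nonconstant polynomial, so that the level sets of $|w|$ have measure zero. Let $A_t=\{x\in\Omega:|w|>t\}$, and define $r(t)$ by $|A_t|=\omega_nr(t)^n$. Then $r$ is continuous and nonincreasing, $r(0)=R$, and $r(t)=0$ for large $t$. The isoperimetric inequality $n\omega_nr(t)^{n-1}\le\Hn(\de A_t)$, multiplied by $r(t)$, gives
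\[
n|A_t|\le r(t)\,\Hn(\Omega\cap\{|w|=t\})+R\,\Hn(\de\Omega\cap\{|w|\ge t\}).
\]
We integrate over $t>0$ and use the coarea formula:
\[
n\int_\Omega|w|\,dx\le\int_\Omega r(|w|)\,|\nabla w|\,dx+R\int_{\de\Omega}|w|\,d\Hn.
\]
For $0<s<R$, let $\tau$ be the least number with $r(\tau)=s$. The subset $\{r(|w|)\le s\}=\{|w|\ge\tau\}$ of $\Omega$ has measure $\omega_ns^n$. Hence $r(|w|)$ is distributed like $|x|$ on the ball $B_R$, and
\[
\int_\Omega r(|w|)^2dx=\int_{B_R}|x|^2dx=\frac{n|\Omega|}{n+2}\,R^2.
\]
The claim follows from the Cauchy--Schwarz inequality.

\medskip
\noindent\emph{Claim 2.} For every $w\in H^1(\Omega)$ and every nonnegative $a\in L^1(\de\Omega)$,
\begin{equation}\label{claim2}
\Big(\int_\Omega w\,dx\Big)^2\le\frac{R^2}{n^2}\Big(\frac{n|\Omega|}{n+2}+\int_{\de\Omega}a\,d\Hn\Big)\Big(\int_\Omega|\nabla w|^2dx+\int_{\de\Omega}\frac{w^2}a\,d\Hn\Big).
\end{equation}
Where $a=0$, we read $w^2/a$ as $0$ if $w=0$ and as $+\infty$ otherwise. If the last factor is finite, then $\int_{\de\Omega}|w|\le(\int_{\de\Omega}a)^{1/2}(\int_{\de\Omega}w^2/a)^{1/2}$. We insert this in Claim 1 and use the Cauchy--Schwarz inequality in $\R^2$ to get \eqref{claim2}.

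\medskip
Now take $w=u$ and $a=\frac1\beta+h$. By \eqref{weak} with $\varphi=u$, the last factor in \eqref{claim2} equals $\int_\Omega u\,dx$, and \eqref{heat} follows. If $\Omega=B_R$ and $a$ is constant, then
\begin{equation}\label{ball}
u=\frac{R^2-|x|^2}{2n}+\frac{aR}n,\qquad\int_\Omega u\,dx=\frac{R^2}{n^2}\Big(\frac{n|\Omega|}{n+2}+a\Per(\Omega)\Big),
\end{equation}
so equality holds.
\end{proof}

The same inequality yields the answer given in \cite{dnst} to a question of Bucur, Buttazzo and Nitsch (see \cite{bbn1,bbn2}), without letting $\beta\to+\infty$.

\begin{cor}
For $h\in\mathcal H_m$, let $v$ be the variational solution of $-\Delta v=1$ in $\Omega$, $h\frac{\de v}{\de\nu}+v=0$ on $\de\Omega$. For given $|\Omega|$ and $m$, the heat content $\int_\Omega v\,dx$ is maximized by a ball with constant $h$.
\end{cor}

\begin{proof}
By definition $v$ minimizes $\frac12Q(w)-\int_\Omega w\,dx$, where $Q(w)$ is the last factor in \eqref{claim2} with $a=h$. Comparing $v$ with its multiples gives $Q(v)=\int_\Omega v\,dx$. Hence
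\[
\int_\Omega v\,dx\le\frac{R^2}{n^2}\Big(\frac{n|\Omega|}{n+2}+m\Big),
\]
and \eqref{ball} with $a=h$ shows that the ball with constant $h$ attains this value.
\end{proof}

\end{document}
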